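\documentclass[aps,pra,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{Nonlinear breakup of continuous waves in local and nonlocal Kerr-type media with random parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulational instability in Kerr-type media with white-noise dispersion and nonlinearity is analyzed for the full nonlinear equation and for single realizations of the medium. It is proved that a periodic modulation of size $\ve$ reaches an $\ve$-independent level at the distance $\Gamma^{-1}\ln(1/\ve)$, to leading order and with high probability, and the rate $\Gamma$ is found exactly. In a nonlocal medium $\Gamma$ is the largest sample gain of a sideband. In a local medium $\Gamma$ can exceed the gain of every sideband, and it then depends on the smoothness of the modulation. Nonlocality of any width removes this additional breakup mechanism.
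\end{abstract}

\maketitle

\section{Introduction}

Modulational instability (MI) is the growth of weak sidebands at the expense of a continuous wave, which ends in the breakup of that wave. It occurs in optics, fluids, plasmas and atomic condensates~\cite{ZO}. In a uniform local Kerr medium it requires a focusing nonlinearity and is confined to long modulations.

Random variation of the parameters along the propagation axis lifts both restrictions~\cite{ADKL,GA,ADG}. A sideband then has a sample gain, which is the Lyapunov exponent of a random linear system, and larger moment gains, which are sensitive to rare realizations~\cite{GA}. Later work has treated kicked, colored and randomly managed dispersion~\cite{Duj,Arm1,Arm2}.

Many media also respond nonlocally. Deterministic MI in such media was analyzed in Ref.~\cite{Krol}. Doktorov and Molchan~\cite{DM} added white noise and evaluated the moment gains of orders two, four and six. They found numerically that a response with a positive Fourier image lowers these gains, while negative bands can raise them. Molchan~\cite{Mol} extended this analysis to cubic-quintic media.

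The analytical results for random media quoted above concern one sideband of the linearized equation. They do not tell whether, or where, the wave breaks up in a given sample. For the nonlinear equation we know of simulations~\cite{Duj} and well-posedness theory~\cite{SvW}, but of no proof of a breakup law.

In this paper we prove such a law for the model of Ref.~\cite{DM} with periodic modulations. It covers both signs of the nonlinearity and any noise strength. In a nonlocal medium the breakup rate is the peak sample gain. In a local medium that rule can fail, because infinitely many short-wave sidebands act as almost independent trials. For a modulation with spectrum $|k|^{-\alpha}$, the best of these trials realizes the moment gain of order $1/\alpha$ within a single sample. We then derive explicit conditions under which nonlocality delays or advances the breakup.

Several ideas are borrowed. The passage from linear to nonlinear instability follows the pattern of deterministic bootstrap proofs~\cite{GS}. Moments of small order were used to study escape from an unstable point in finite dimensions~\cite{BS}, and for scalar reaction-diffusion equations~\cite{BR}. The competition between the number of trials and their cost is that of the random energy model~\cite{Der,BBM}. Dependence of a growth rate on smoothness may be contrasted with the norm independence proved for regularizing equations~\cite{BP}.

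\section{Model}

We consider the equation
\be\label{nls}
iu_z+\tfrac12d(z)u_{xx}+g(z)\,u\,(R*|u|^2)=0
\ee
for fields of period $L$ in $x$. The coefficients are understood in the Stratonovich sense,
\[
d(z)\,\ud z=d_0\circ\ud\tau_d,\qquad g(z)\,\ud z=g_0\circ\ud\tau_g,\qquad
\tau_{d,g}=z+\sqrt2\,\sigma_{d,g}W_{d,g}(z).
\]
Here $W_d$ and $W_g$ are independent standard Brownian motions, $d_0>0$, $g_0\neq0$ and $\sigma_d^2+\sigma_g^2>0$. The response function is $R=r_\infty\delta(x)+R_1(x)$, with $R_1$ real, even and integrable. Its Fourier image $r_k=\int Re^{ikx}\ud x$ satisfies $r_0=1$ and tends to $r_\infty$ as $|k|\to\infty$. The local medium has $R=\delta(x)$, and a nonlocal medium has $r_\infty=0$. The wavenumbers $k$ are the nonzero multiples of $2\pi/L$.

A bar denotes the average over a period. We put $\|w\|^2=\overline{|w|^2}$ and $\|w\|_\infty=\sup_x|w|$. The power $\|u\|^2=A^2$ is conserved. Write $u=e^{i\phi(z)}(B+w)$ with $\overline w=0$ and $B=(A^2-\|w\|^2)^{1/2}$. Eliminating $\phi$ by means of the average of Eq.~(\ref{nls}), we get
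\be\label{w}
\ud w=\tfrac i2d_0w_{xx}\circ\ud\tau_d+g_0F(w)\circ\ud\tau_g,
\ee
\[
F(w)=i\big[(B+w)\Psi-\overline{w\Psi}-B^{-1}w\,\mathrm{Re}\,\overline{w\Psi}\,\big],\qquad
\Psi=R*\big(2B\,\mathrm{Re}\,w+|w|^2-\|w\|^2\big).
\]
The linear part of $F$ is $F_1w=2iA^2R*\mathrm{Re}\,w$, and $F_1^2=0$. With $S=\exp(\frac i2d_0\tau_d\partial_x^2)$, Eq.~(\ref{w}) has the It\^o form
\be\label{ito}
\ud(S^{-1}w)=S^{-1}\big[(g_0F_1w+Q_1)\,\ud z+(\sqrt2\,\sigma_gg_0F_1w+Q_2)\,\ud W_g\big],
\ee
where $Q_1=g_0(F-F_1)+\sigma_g^2g_0^2F'F$ and $Q_2=\sqrt2\,\sigma_gg_0(F-F_1)$.

Each $Q_j$ is a finite sum of terms of degree at least two in $w$ and $w^*$. These terms are built from products, averages and convolutions with $R$, and their coefficients are smooth functions of $\|w\|^2$. On the set $\|w\|_\infty\le A/2$ the $Q_j$ are therefore Lipschitz in $L^2$, and
\be\label{tame}
\|Q_j\|\le C\|w\|_\infty\|w\|,\qquad \|Q_j\|_{H^s}\le C_s\|w\|_{H^s}.
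\ee
For $s>1/2$ they are also locally Lipschitz in the Sobolev space $H^s$. By the standard theory~\cite{DZ}, an $H^s$ solution exists and is unique until $\|w\|_\infty$ reaches $A/2$. For $\Delta<A/2$ we define the breakup distance
\be
Z=\inf\{z:\ \sup_x|u(x,z)-\overline u(z)|\ge\Delta\}=\inf\{z:\ \|w(z)\|_\infty\ge\Delta\}.
\ee

Let $X_k(w)\in\mathbb C^2$ be the $k$th Fourier coefficient of $(\mathrm{Re}\,w,\mathrm{Im}\,w)$. The linearized equation is
\be\label{lin}
\ud X_k=\kappa_kJX_k\circ\ud\tau_d+b_kNX_k\circ\ud\tau_g,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad N=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\ee
with $\kappa_k=d_0k^2/2$ and $b_k=2g_0A^2r_k$. Its propagator from $z'$ to $z$ is a real matrix $M_k(z,z')$ of determinant one. We write $M(z,z')$ for the corresponding operator on functions, and omit $z'$ when $z'=0$. The sample gain is the almost sure limit $\gamma_k=\lim z^{-1}\ln\|M_k(z)\|$.

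The input is $w(0)=\ve f$, where $f$ is nonrandom, $\overline f=0$, and
\be\label{seed}
X_k(f)\ne0\ \text{ for all }k,\qquad
\lim_{|k|\to\infty}\frac{-\ln|X_k(f)|}{\ln|k|}=\alpha\in(1,\infty].
\ee
In particular, $f\in H^s$ for some $s>1/2$. Our result is the following.

\medskip\noindent\textbf{Breakup law.} \emph{Put $\lambda=\ln(1/\ve)$ and}
\be\label{Gamma}
\gamma_\infty=\sigma_g^2g_0^2A^4r_\infty^2,\qquad
\Gamma=\max\Big\{\sup_k\gamma_k,\ \Big(1+\frac1{2\alpha}\Big)\gamma_\infty\Big\}.
\ee
\emph{(a) Let $\gamma_\infty>0$ and $r_k\ne0$ for all $k$, as in a local medium with random nonlinearity. Then for every sufficiently small fixed $\Delta$, $Z/\lambda\to1/\Gamma$ in probability as $\ve\to0$.}

\noindent\emph{(b) Let $\gamma_\infty=0$ and $r_k\neq0$ for some $k\ne0$, as in a nonlocal medium. Then $\Gamma=\max_k\gamma_k>0$. There are $C,c>0$ such that for every sufficiently small fixed $\Delta$ and every $\iota>0$,}
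\be\label{lawb}
\lim_{\ve\to0}\Pb\{\Gamma Z<(1-\iota)\lambda\}=0,\qquad
\limsup_{\ve\to0}\Pb\{\Gamma Z>(1+\iota)\lambda\}\le C\Delta^c .
\ee

Sections III and IV contain the proof. Constants $C$ and $c$ may depend on the medium, on $f$ and on auxiliary parameters, but not on $\ve$ or on the running distance. For $0<p\le1$ we use
\[
|w|_p=\Big(\sum_k|X_k(w)|^p\Big)^{1/p},\qquad \|w\|\le\|w\|_\infty\le|w|_1\le|w|_p .
\]
The function $|w|_p^q$ is subadditive for $0<q\le p$, and $|f|_p<\infty$ for $p>1/\alpha$. The operator $S$ rotates each $X_k$, so it preserves $\|w\|$ and $|w|_p$.

\section{The sample MI gain}

Take a real solution $X_k=|X_k|(\cos\theta_k,\sin\theta_k)$ of Eq.~(\ref{lin}) with $|X_k(0)|=1$. Its angle obeys
\be\label{theta}
\ud\theta_k=-\kappa_k\circ\ud\tau_d+b_k\cos^2\theta_k\circ\ud\tau_g .
\ee
Put $\chi_k=\sigma_g^2b_k^2/4$, so that $\chi_k\to\gamma_\infty$. It\^o's formula gives
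\be\label{log}
\ln|X_k(z)|=m_k(z)+\chi_kz+\int_0^z\Big[\frac{b_k}2\sin2\theta_k+\chi_k(2\cos2\theta_k+\cos4\theta_k)\Big]\ud z',
\ee
where $m_k=2^{-1/2}\sigma_gb_k\int_0^z\sin2\theta_k\,\ud W_g$. The covariations of these martingales are
\be\label{cov}
\langle m_k,m_l\rangle=\frac{\sigma_g^2b_kb_l}4\int_0^z\big[\cos2(\theta_k-\theta_l)-\cos2(\theta_k+\theta_l)\big]\ud z'.
\ee
We write $\langle m_k\rangle$ when $l=k$. Equation~(\ref{log}) shows at once that
\be\label{crude}
\gamma_k\le|b_k|/2+4\chi_k .
\ee

\subsection{A single sideband}

We use Furstenberg's theorem in the following form (Ref.~\cite{BL}, Part A, Chaps.~II and III). Let $g_1,g_2,\dots$ be independent and identically distributed in $SL(2,\mathbb R)$, with $\E\ln\|g_1\|<\infty$. Suppose that the closed group generated by the support of their law is $SL(2,\mathbb R)$. Then their Lyapunov exponent $\gamma$ is positive, and $n^{-1}\E\ln|g_n\cdots g_1e|\to\gamma$ uniformly in unit vectors $e$.

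Let $b_k\ne0$ and $P=\kappa_kJ+b_kN$. Put $U=J$ if $\sigma_d>0$, and $U=N$ otherwise. By the support theorem~\cite{SV}, the support of the law of $M_k(1)$ contains $e^{tP}e^{sU}e^{(1-t)P}$ for all real $s$ and $0\le t\le1$. The generated group thus contains $e^{tP}e^{sU}e^{-tP}$, and its Lie algebra contains $U$, $[P,U]$ and $[P,[P,U]]$. For either choice of $U$, the matrix $[P,U]$ is a nonzero multiple of $\mathrm{diag}(1,-1)$, and these three matrices generate $sl(2,\mathbb R)$. Hence $\gamma_k>0$. If $b_k=0$, then $M_k$ is a rotation and $\gamma_k=0$.

Fix $k$ and $\eta>0$. Choose an integer $T$ such that $\E\ln|M_k(T)e|$ is within $\eta T/2$ of $\gamma_kT$ for all unit $e$. By Eq.~(\ref{log}) this logarithm has Gaussian tails, uniformly in $e$. Expansion in $q$ then gives $\E|M_k(T)e|^{\pm q}\le e^{q(\pm\gamma_k+\eta)T}$ for all small $q>0$. Successive intervals are independent, so
\be\label{small}
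\E|M_k(n)e|^{\pm q}\le Ce^{q(\pm\gamma_k+\eta)n},\qquad n=0,1,\dots
\ee
The same holds for complex unit $e$, as is seen by separating real and imaginary parts.

\subsection{Short-wave sidebands}

For large wavenumbers the integrals in Eqs.~(\ref{log}) and (\ref{cov}) oscillate rapidly. Let $\vartheta=j\theta_k+j'\theta_l$ with $|j|,|j'|\le4$, and suppose that $\Omega=j\kappa_k+j'\kappa_l$ satisfies $|\Omega|\ge1$. By Eq.~(\ref{theta}),
\[
\ud e^{i\vartheta}=-(i\Omega+\sigma_d^2\Omega^2)e^{i\vartheta}\ud z-i\sqrt2\,\sigma_d\Omega e^{i\vartheta}\ud W_d+O(1)\,\ud z+O(1)\,\ud W_g ,
\]
with bounds uniform in $k$ and $l$. Divide by $i\Omega+\sigma_d^2\Omega^2$, whose squared modulus is at least $\max(\Omega^2,2\sigma_d^2|\Omega|^3)$. We find that $\int_0^ze^{i\vartheta}\ud z'$ is the sum of a term bounded by $C(1+z)/|\Omega|$ and a martingale with quadratic variation at most $Cz/|\Omega|$. If $I$ is the real or imaginary part of this integral, it follows that
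\be\label{osc}
\E\,e^{tI}\le\exp\big[C(|t|+t^2)(1+z)/|\Omega|\big],\qquad t\in\mathbb R .
\ee
Together with Eq.~(\ref{log}) and Jensen's inequality, this gives for large $|k|$
\be\label{mean}
\big|\E\ln|M_k(z)e|-\chi_kz\big|\le C(1+z)/\kappa_k .
\ee
In particular, $\gamma_k\to\gamma_\infty$.

Next fix $0<p\le1$ and $\iota>0$. By Eqs.~(\ref{log}) and (\ref{cov}),
\[
|X_k(z)|^p=e^{pm_k-(1+\iota)p^2\langle m_k\rangle/2}\;e^{[p+(1+\iota)p^2/2]\chi_kz}\;e^{I'},
\]
where $I'$ is a linear combination of three integrals $I$ with bounded coefficients. The first factor, raised to the power $1+\iota$, is a martingale of mean one. H\"older's inequality and Eq.~(\ref{osc}) yield
\be\label{high}
\E|M_k(z)e|^p\le\exp\Big\{p\Big[1+\frac{(1+\iota)p}2\Big]\chi_kz+\frac{C_\iota(1+z)}{\kappa_k}\Big\}.
\ee

\subsection{Growth of the whole modulation}

Let $h$ contain only wavenumbers from a set $\mathcal S=-\mathcal S$, and let
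\[
\Gamma'>\max\Big\{\sup_{k\in\mathcal S}\gamma_k,\ (1+p/2)\gamma_\infty\Big\}.
\]
Then for all small $q>0$
\be\label{upper}
\E|M(n)h|_p^q\le Ce^{q\Gamma'n}|h|_p^q .
\ee
Indeed, choose $k_0$ so large that the right-hand side of Eq.~(\ref{high}), with a small $\iota$, is at most $2e^{p\Gamma'z}$ for $|k|>k_0$. Summing over these modes and applying Jensen's inequality proves Eq.~(\ref{upper}) for the short-wave part of $h$. Equation~(\ref{small}) applies to the finitely many remaining modes.

We now prove the matching lower bound: for every $\eta>0$,
\be\label{lower}
\Pb\{\|M(n)f\|\ge e^{(\Gamma-\eta)n}\}\to1,\qquad n\to\infty .
\ee
If $\Gamma=\sup\gamma_k$, this follows from the negative moment in Eq.~(\ref{small}). Otherwise $\gamma_\infty>0$ and $\alpha<\infty$, and we use a truncated second moment.

Put $t=1/\alpha$. For large $z$ consider the $K$ wavenumbers $k=2\pi j/L$ with $K<j\le2K$, where
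\[
K=\big\lceil\exp[(t^2\gamma_\infty/2+3t\eta)z]\big\rceil .
\]
For each of them, start a real solution in the direction of the larger of $\mathrm{Re}\,X_k(f)$ and $\mathrm{Im}\,X_k(f)$. Every oscillatory integral in Eqs.~(\ref{log}) and (\ref{cov}) has $|\Omega|\ge cK$. Let $\mathcal G$ be the event that all these $O(K^2)$ integrals have modulus at most $1/z$. Equation~(\ref{osc}) with the parameter $\pm\sqrt K$ gives
\[
\Pb(\mathcal G^c)\le CK^2e^{C(1+z)-\sqrt K/z}\le e^{-z^2}.
\]
On $\mathcal G$ we have $\langle m_k\rangle=\chi_kz+O(1/z)$, and $\langle m_k,m_l\rangle=O(1/z)$ for $k\ne l$. Define
\[
D_k=e^{tm_k-t^2\langle m_k\rangle/2},\qquad
\mathcal B_k=\mathcal G\cap\{|m_k-t\langle m_k\rangle|\le\eta z\},\qquad
\Sigma=\sum_kD_k\mathbf 1_{\mathcal B_k}.
\]

By Girsanov's theorem, $m_k-t\langle m_k\rangle$ is a martingale under the probability $D_k\Pb$, with variance at most $Cz$. Also $\E[D_k;\mathcal G^c]\le e^{Cz-z^2/2}$ by the Schwarz inequality. Hence $\E\Sigma=(1-o(1))K$.

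For $k\neq l$, the product $D_kD_l$ is an exponential martingale multiplied by $e^{t^2\langle m_k,m_l\rangle}$. Therefore $\E[D_kD_l;\mathcal G]\le1+o(1)$. On $\mathcal B_k$ we have $D_k\le\exp[(t^2\gamma_\infty/2+2t\eta)z]=o(K)$. Thus $\E\Sigma^2\le(1+o(1))K^2$, and $\Pb\{\Sigma>0\}\ge(\E\Sigma)^2/\E\Sigma^2\to1$.

So at least one $\mathcal B_k$ occurs, with probability tending to one. For that mode, Eqs.~(\ref{log}) and (\ref{seed}) give
\[
\ln\|M(z)f\|\ge[(1+t)\gamma_\infty-\eta-o(1)]z-\alpha\ln K
=\Big[\Big(1+\frac1{2\alpha}\Big)\gamma_\infty-4\eta-o(1)\Big]z .
\]
Since $\eta$ is arbitrary, Eq.~(\ref{lower}) is proved.

\section{The breakup distance}

\subsection{One propagation step}

Fix $T>0$ and $0<p\le1$. Let $w(0)\in H^s$, $s>1/2$, satisfy $|w(0)|_p\le\nu$, where $\nu$ is small. We claim that with probability at least $1-C\nu^{p/4}$ the solution exists on $[0,T]$ and obeys
\be\label{step}
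\sup_{z\le T}|w(z)|_p\le\nu^{3/4},\qquad |w(T)-M(T)w(0)|_p\le\nu^{3/2}.
\ee

For a path $w$ put $\mathcal N_z(w)=\sum_k\sup_{z'\le z}|X_k(w(z'))|^p$, including the zero mode when it is present. Fourier coefficients of a product are convolutions, and $p\le1$. Hence $\mathcal N_z(ww')\le C\mathcal N_z(w)\mathcal N_z(w')$. It follows that $\mathcal N_z(Q_j)\le C\mathcal N_z(w)^2$ as long as $\mathcal N_z(w)$ is small.

Suppose first that $w(0)$ is a trigonometric polynomial. By Eq.~(\ref{tame}) the solution lies in every $H^s$, so $\mathcal N_z(w)$ is finite and continuous. Let $\zeta$ be the smaller of $T$ and the first $z$ with $\mathcal N_z(w)=\nu^{3p/4}$. Put $v=w-M(z)w(0)$.

By Eq.~(\ref{ito}), each mode of $S^{-1}v$ solves a linear It\^o equation with zero initial value. Its coefficients are bounded uniformly in $k$, and it is forced by the corresponding modes of $S^{-1}Q_j$. Gronwall's inequality gives, for every stopping time $\tau\le\zeta$,
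\[
\E|X_k(v(\tau))|^2\le C\,\E\int_0^\tau\sum_j|X_k(Q_j)|^2\,\ud z .
\]

We now use Lenglart's inequality (Ref.~\cite{RY}, Sec.~IV.4). It applies to continuous adapted processes $Y\ge0$ and $Y'$, with $Y'$ increasing from zero, such that $\E Y_\tau\le\E Y'_\tau$ for all bounded stopping times. It states that $\E\sup Y^r\le C_r\E(Y'_\infty)^r$ for $0<r<1$. Taking $r=p/2$ and summing over $k$, we obtain
\[
\E\,\mathcal N_\zeta(v)\le C\sum_j\E\,\mathcal N_\zeta(Q_j)\le C\nu^{3p/4}\,\E\,\mathcal N_\zeta(w).
\]
The linear solution satisfies $\E\,\mathcal N_T(Mw(0))\le C\nu^p$, by the mean-square bound for each mode. For small $\nu$ we conclude that $\E\,\mathcal N_\zeta(w)\le C\nu^p$ and $\E\,\mathcal N_\zeta(v)\le C\nu^{7p/4}$. Markov's inequality gives Eq.~(\ref{step}).

For general $w(0)$, truncate its Fourier series. The $Q_j$ are Lipschitz in $L^2$, so along a subsequence the approximate solutions converge to $w$ in $L^2$ almost surely, uniformly up to the time when either solution has $\|\cdot\|_\infty=A/2$. With probability at least $1-C\nu^{p/4}$, infinitely many of them satisfy Eq.~(\ref{step}). On that event Fatou's lemma shows that $w$ cannot reach the level $A/2$ on $[0,T]$, and that it satisfies Eq.~(\ref{step}) too.

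\subsection{The linear stage}

Fix $0<\mu<1/2$ and $0<\eta<\mu/100$. Put $\Gamma'=(1+\eta)\Gamma$ and $n_*=\lfloor(1-\mu)\lambda/\Gamma\rfloor$. Choose $p\in(1/\alpha,1]$ with $(1+p/2)\gamma_\infty<\Gamma'$, and then $q\le p$ such that Eq.~(\ref{upper}) holds for the set of all wavenumbers.

Let $\mathcal A_n$ be the event that, for every $j<n$, we have $|w(j)|_p\le\ve^{\mu/2}$ and Eq.~(\ref{step}) holds on $[j,j+1]$ with $\nu=|w(j)|_p$. Define
\[
\xi_j=[w(j+1)-M(j+1,j)w(j)]\,\mathbf 1_{\mathcal A_{j+1}},\qquad
\hat w_n=\ve M(n)f+\sum_{j<n}M(n,j+1)\xi_j .
\]
Then $\hat w_n=w(n)$ on $\mathcal A_n$, and $|\xi_j|_p\le\ve^{\mu/4}|\hat w_j|_p$ always. The propagator $M(n,j+1)$ is independent of $\xi_j$. By Eq.~(\ref{upper}), the numbers $x_n=e^{-q\Gamma'n}\E|\hat w_n|_p^q$ satisfy
\[
x_n\le C\ve^q+C\ve^{q\mu/4}\sum_{j<n}x_j .
\]
Since $n_*\ve^{q\mu/4}\to0$, we get $x_n\le C\ve^q$ for $n\le n_*$. In this range $\ve e^{\Gamma'n}\le\ve^{\mu-\eta}$, so that
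\be\label{mom}
\E|\hat w_n|_p^q\le C\ve^{q(\mu-\eta)},\qquad
\E|\hat w_n-\ve M(n)f|_p^q\le C\lambda\,\ve^{q(5\mu/4-\eta)}.
\ee

The first bound shows that $\max_{n\le n_*}|\hat w_n|_p\le\ve^{\mu-2\eta}$, except with probability $C\lambda\ve^{q\eta}$. The total probability that a step (\ref{step}) fails while $|w(j)|_p\le\ve^{\mu/2}$ is at most $C\lambda\ve^{p\mu/8}$. Hence $\Pb(\mathcal A_{n_*})\to1$. Using also the second bound, we find that with probability tending to one
\be\label{stage}
\sup_{z\le n_*}\|w(z)\|_\infty\le\ve^{3\mu/8},\qquad
|w(n_*)|_1\le\ve^{\mu-2\eta},\qquad
|w(n_*)-\ve M(n_*)f|_1\le\ve^{9\mu/8}.
\ee
In particular $Z>n_*$. Since $\mu$ is arbitrary, this proves the lower bound on $Z$ in both (a) and (b).

Equations~(\ref{lower}) and (\ref{stage}) also give, with probability tending to one,
\be\label{size}
\|w(n_*)\|\ge\ve^{\mu+2\eta}.
\ee
It remains to show that the modulation rises from this level to the fixed level $\Delta$ within a further distance $O(\mu\lambda)$.

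\subsection{Media with a local fluctuating response}

In case (a) the instability is uniform in $k$. Apply Eq.~(\ref{mean}) to large $|k|$ and Furstenberg's theorem to the remaining modes. This gives an integer $T$ such that $\E\ln|M_k(T)e|\ge2$ for all $k$ and all real unit $e$. The ratio $\|M(T)h\|^2/\|h\|^2$ is a convex combination of quantities $|M_k(T)e|^2$. By concavity of the logarithm,
\be\label{unif}
\E\ln\|M(T)h\|\ge\ln\|h\|+2\qquad\text{for all }h\ne0 .
\ee

Take any nonzero $w(0)\in H^s$ with $\|w(0)\|_\infty<\Delta$, and switch off $Q_1$ and $Q_2$ at $z=Z$. By Eq.~(\ref{tame}), the modified solution obeys
\[
\E\|w(T)-M(T)w(0)\|^2\le C\Delta^2\|w(0)\|^2 .
\]
Moreover, both $\ln\|w\|$ and $\ln\|M(z)w(0)\|$ have It\^o differentials with bounded coefficients. Their difference at $z=T$ is therefore bounded in mean square, and it tends to zero in probability as $\Delta\to0$, uniformly in $w(0)$. For small $\Delta$ its mean modulus is at most one.

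The same argument applies conditionally on each interval $[jT,(j+1)T]$. By Eq.~(\ref{unif}), $\ln\|w(jT)\|-j$ is then a submartingale. Stop it at the first $j$ with $jT\ge Z$. Up to $Z$ we have $\|w\|\le\Delta$, and the maximal increase of $\ln\|w\|$ over $[Z,Z+T]$ has bounded expectation. Optional stopping gives
\be\label{EZ}
\E Z\le T\big[\ln(\Delta/\|w(0)\|)+C\big].
\ee
Thus every nonzero modulation breaks the wave almost surely.

Now restart at $n_*$ and use Eq.~(\ref{size}). Markov's inequality yields
\[
\limsup_{\ve\to0}\Pb\{\Gamma Z>(1+\iota)\lambda\}\le2\mu T\Gamma/\iota .
\]
The left-hand side and $T$ do not depend on $\mu$. Letting $\mu\to0$ completes the proof of (a).

\subsection{Nonlocal media}

In case (b) we have $\gamma_k\to0$, so Eq.~(\ref{unif}) is not available. Instead, the maximum $\Gamma>0$ is attained on a finite set $\mathcal K$, and $\gamma'=\sup_{k\notin\mathcal K}\gamma_k<\Gamma$. Split $w=y+h$, where $y$ contains the wavenumbers in $\mathcal K$. Choose $0<\beta\le0.1$ with $\gamma'<(1-\beta)\Gamma$, and put
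\[
Y=|y|_1,\qquad V=|h|_1^q\,Y^{-(1-\beta)q}.
\]
Apply Eq.~(\ref{upper}) with $p=1$ to $h$, and Eq.~(\ref{small}) to the largest mode of $y$. With the Schwarz inequality, they show that for a small $q\le1$ and a large integer $T$
\be\label{cone}
\E|M(T)y|_1^{-q}\le\tfrac14Y^{-q},\qquad
\E\big[|M(T)h|_1^q\,|M(T)y|_1^{-(1-\beta)q}\big]\le\tfrac12V .
\ee
We fix such $q$ and $T$. They depend only on the medium and on $L$.

Let $\Delta_1=|\mathcal K|^{1/2}\Delta$. Call a state admissible if $0<Y\le\Delta_1$ and $V\le1$. Such a state has $|w|_1\le2Y^{0.9}$. Call the next step of length $T$ good if Eq.~(\ref{step}) holds with $p=1$ and $\nu=2Y^{0.9}$, and if in addition $|M(T)y|_1\ge Y^{1.1}$. By Eqs.~(\ref{step}) and (\ref{cone}), a step is bad with probability at most $CY^{q/10}$.

On a good step the nonlinear error is at most $3Y^{1.35}$. For small $\Delta$ this is less than $\frac12|M(T)y|_1$. The new values, marked by primes, therefore satisfy
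\[
Y'\ge\tfrac12|M(T)y|_1,\qquad
V'\le2|M(T)h|_1^q\,|M(T)y|_1^{-(1-\beta)q}+6Y^{q/4}.
\]
Set $V'=1$ after a bad step. Equation~(\ref{cone}) then gives
\be\label{drift}
\E[Y'^{-q};\text{good}]\le\tfrac12Y^{-q},\qquad \E V'\le V+CY^{q/10}.
\ee

Start from an admissible state with values $Y_0$ and $V_0$. Let $j_*$ be the first step that is bad or ends in an inadmissible state. The first inequality in Eq.~(\ref{drift}) implies
\be\label{tail}
\Pb\{j_*>j\}\le(\Delta_1/Y_0)^q\,2^{-j}.
\ee
It also controls returns to an interval $e^{-l-1}<Y\le e^{-l}$. From a state in this interval, the probability of being there $j$ steps later, before $j_*$, is at most $e^q2^{-j}$. So the mean number of visits to the interval is at most $2e$. Summing over $l$, we find
\[
\E\sum_{j<j_*}Y_j^{q/10}\le C\Delta_1^{q/10}.
\]

The second inequality in Eq.~(\ref{drift}) and Fatou's lemma now give $\E V_{j_*}\le V_0+C\Delta_1^{q/10}$. This bounds the probability that the run ends with a bad step or with $V>1$. In every other case it ends with $Y>\Delta_1$. Then $\|w\|_\infty\ge\|y\|\ge|\mathcal K|^{-1/2}Y>\Delta$, and the wave has broken up.

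Finally, start the run at $n_*$, with $\eta<\beta\mu/4$. Equation~(\ref{stage}) and the negative moment (\ref{small}) for one $k\in\mathcal K$ show that, with probability tending to one,
\[
\ve^{\mu+2\eta}\le Y_0\le\ve^{\mu-2\eta},\qquad V_0\le\ve^{q(\beta\mu-4\eta)}\to0 .
\]
By Eq.~(\ref{tail}), $\Pb\{j_*>2\mu\lambda\}\to0$. Hence $Z\le n_*+2\mu\lambda T$, except with probability $C\Delta^{q/10}+o(1)$, where $C$ does not depend on $\mu$. Taking $\mu$ small proves Eq.~(\ref{lawb}).

\section{Suppression and enhancement by nonlocality}

Let $\sigma_g>0$, and put $\gamma_0=\sigma_g^2g_0^2A^4$. For a nonlocal response put $r=\max_{k\ne0}|r_k|>0$. Denote the rates of the local and nonlocal media by $\Gamma_{\rm loc}$ and $\Gamma_{\rm nl}$. Equations~(\ref{Gamma}) and (\ref{crude}) give
\be
\Gamma_{\rm loc}\ge\Big(1+\frac1{2\alpha}\Big)\gamma_0,\qquad
\Gamma_{\rm nl}\le|g_0|A^2r+4\gamma_0r^2 .
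\ee
For a response $a^{-1}R_1(x/a)$ of width $a$, we have $r\to0$ as $a\to\infty$ at fixed $L$. Strong nonlocality thus postpones breakup by an arbitrarily large factor. This holds for every response shape, both signs of $g_0$ and every $\sigma_d$. Whenever $\Gamma_{\rm nl}<\Gamma_{\rm loc}$, the delay occurs with probability tending to one, since the lower bound on $Z$ in (b) has no exceptional set.

The gains $\gamma_k$ belong to the class evaluated in Ref.~\cite{CLTT}. For sharper comparisons we take the simplest case, $\sigma_d=0$. The first component of $X_k$ then solves $-\rho''+\mathcal V\rho=\mathcal E_k\rho$. Here $\mathcal E_k=\kappa_k(\kappa_k-b_k)$, and $\mathcal V$ is a white noise with covariance $s_k\delta(z-z')$, where $s_k=2\sigma_g^2\kappa_k^2b_k^2$. For $s_k>0$ the Lyapunov exponent of this equation is~\cite{DG}
\be\label{DG}
\gamma_k=\frac12\,\frac{\int_0^\infty t^{1/2}e^{-\Phi(t)}\ud t}{\int_0^\infty t^{-1/2}e^{-\Phi(t)}\ud t},\qquad
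\Phi(t)=\frac{t^3}{6s_k}+\frac{2\mathcal E_kt}{s_k}.
\ee
For $\mathcal E_k>0$, the cubic term multiplies a gamma density by a decreasing function and so lowers its mean. Therefore
\be\label{bound}
\gamma_k<\frac{s_k}{8\mathcal E_k}=\gamma_0\,\frac{r_k^2\kappa_k}{\kappa_k-b_k}.
\ee
Rescaling $t$ by $s_k$ shows that the ratio of the two sides tends to one as $\sigma_g\to0$. For $\mathcal E_k\le0$, Laplace's method gives $\gamma_k\to|\mathcal E_k|^{1/2}$ in the same limit.

\subsection{Defocusing nonlinearity}

In the local medium with $g_0<0$, Eq.~(\ref{bound}) gives $\gamma_k<\gamma_0$ for all $k$. Hence, for any noise strength,
\be\label{explicit}
\Gamma_{\rm loc}=\Big(1+\frac1{2\alpha}\Big)\sigma_g^2g_0^2A^4 .
\ee
For finite $\alpha$ the wave breaks up sooner than any sideband gain predicts, and the factor approaches $3/2$ as $\alpha\to1$. The rate (\ref{explicit}) is the short-wave moment rate $(1+p/2)\gamma_0$ of Eq.~(\ref{high}) at $p=1/\alpha$.

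For a nonlocal response with $0\le r_k\le1$, such as the Gaussian or the exponential one, Eq.~(\ref{bound}) gives $\Gamma_{\rm nl}<\gamma_0r^2$. Thus
\be
\frac{\Gamma_{\rm loc}}{\Gamma_{\rm nl}}>\frac1{r^2}\Big(1+\frac1{2\alpha}\Big).
\ee
For finite $\alpha$ this delay factor stays away from one however narrow the response is, so the limits $\ve\to0$ and $a\to0$ do not commute. The fast sidebands found in Sec.~III have wavenumbers that grow like a power of $1/\ve$. Any fixed nonlocality eventually cuts them off.

Now allow negative bands, and suppose that all $\mathcal E_k$ are positive. The medium is then linearly stable without noise. By Eq.~(\ref{bound}) and its weak-noise limit,
\be\label{crit}
\lim_{\sigma_g\to0}\frac{\Gamma_{\rm nl}}{\Gamma_{\rm loc}}
=\frac1{1+1/(2\alpha)}\,\max_{k\ne0}\frac{r_k^2\kappa_k}{\kappa_k+2|g_0|A^2r_k}.
\ee
At weak noise, nonlocality advances the breakup if this number exceeds one and delays it if the number is less than one. When $|r_k|\le1$, an advance requires a negative band. If some $r_k$ is negative, the number becomes arbitrarily large as $A$ approaches the deterministic threshold from below. Equation~(\ref{crit}) is thus a nonlinear, quantitative form of the enhancement observed in Ref.~\cite{DM}. Above the threshold, $\Gamma_{\rm nl}$ has a positive weak-noise limit, whereas $\Gamma_{\rm loc}=O(\sigma_g^2)$.

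\subsection{Focusing nonlinearity}

Let $g_0>0$, and let $L$ be so large that $\kappa_k<2g_0A^2$ for some $k$. Only finitely many modes have $\mathcal E_k\le0$. By Eq.~(\ref{bound}), the gains of the others are uniformly $O(\sigma_g^2)$. For both local and nonlocal media we obtain
\be
\lim_{\sigma_g\to0}\Gamma=\max_{k\ne0}\big[\kappa_k\max(2g_0A^2r_k-\kappa_k,\,0)\big]^{1/2}.
\ee
If $r_k<1$ for all $k\ne0$, this limit is strictly smaller than for $r_k\equiv1$. At weak noise, nonlocality therefore delays the breakup in a focusing medium whether or not the response has negative bands.

\section{Conclusion}

We have determined the distance at which a periodically modulated continuous wave breaks up in the nonlinear Kerr-type equation with white-noise coefficients. To leading order it is $\Gamma^{-1}\ln(1/\ve)$, with $\Gamma$ given by Eq.~(\ref{Gamma}). In a nonlocal medium the rate is the peak sample gain and does not depend on the input spectrum. In a local medium with random nonlinearity there is a second mechanism, in which the most amplified of many short-wave sidebands sets the rate. Nonlocality eliminates this mechanism.

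The proof concerns a fixed period and a small breakup level $\Delta$ that is independent of $\ve$. In case (b) it leaves a probability at most $C\Delta^c$ of a later breakup. Localized modulations on the whole line, colored noise and the evolution after breakup are not covered.

\end{document}
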